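\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sG}{\mathscr{G}}
\usepackage{mathrsfs}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\rainbow}{\stackrel{\mathrm{rbw}}{\longrightarrow}}
\newcommand{\Khat}{\widehat{K}_{3,4}}
\DeclareMathOperator{\Pro}{\mathbb{P}}
\let\eps=\varepsilon
\let\phi=\varphi

\title{Short proofs for small rainbow cliques\\ in randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
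Write $G \rainbow H$ when no proper edge-colouring of $G$ avoids a rainbow copy of $H$. Aigner-Horev, Danon, Hefetz, and Letzter studied the threshold for $G \cup \Gnp \rainbow K_\ell$, where $G$ is a dense $n$-vertex graph. They determined it for $\ell \in \{4,5,7\}$, and up to a factor of $n^{o(1)}$ for $\ell \in \{6,8\}$.

We give a short, self-contained proof of all these results, and it also removes the factor $n^{o(1)}$. The thresholds for $\ell = 4,5,6,7,8$ are $n^{-5/4}$, $n^{-1}$, $n^{-2/3}$, $n^{-7/15}$, and $n^{-2/5}$, respectively.
\end{abstract}

\section{Introduction}

Bohman, Frieze, and Martin~\cite{BFM} proposed the study of graphs of the form $G \cup \Gnp$, in which a dense $n$-vertex graph $G$, the \emph{seed}, is perturbed by a binomial random graph on the same vertex set. Ramsey properties of this model were first considered by Krivelevich, Sudakov, and Tetali~\cite{KST}; see also Das and Treglown~\cite{DT}.

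Our subject is the corresponding \emph{anti-Ramsey} problem. A subgraph of an edge-coloured graph is \emph{rainbow} if no colour is repeated on it, and $G \rainbow H$ means that $G$ has a rainbow copy of $H$ under each of its proper edge-colourings. For $\Gnp$ alone, the problem goes back to R\"odl and Tuza~\cite{RT}, and a general upper bound on the threshold is due to Kohayakawa, Konstadinidis, and Mota~\cite{KKM}. The threshold for $\Gnp \rainbow K_r$ is $n^{-2/(r+1)}$ when $r \ge 5$. This was shown by Nenadov, Person, \v{S}kori\'c, and Steger~\cite{NPSS} for $r \ge 19$, and by Kohayakawa, Mota, Parczyk, and Schnitzer~\cite{KMPS} for the remaining values. The latter paper also shows that the threshold for $K_4$ is $n^{-7/15}$. For other graphs, see~\cite{BHHLM,Kup}.

Let $\sG_{d,n}$ be the family of $n$-vertex graphs having at least $d\binom n2$ edges. A function $\hat p$ is a \emph{threshold} for $\sG_{d,n} \cup \Gnp \rainbow H$ if the following two assertions hold, where a.a.s.\ abbreviates `with probability tending to $1$'.
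\begin{description}
\item[$1$-statement.] If $p = \omega(\hat p)$, then a.a.s.\ $G_n \cup \Gnp \rainbow H$, for every sequence $G_n \in \sG_{d,n}$.
\item[$0$-statement.] If $p = o(\hat p)$, then this property a.a.s.\ fails for some sequence $G_n \in \sG_{d,n}$.
\end{description}
Aigner-Horev, Danon, Hefetz, and Letzter investigated these thresholds for cliques and $0 < d \le 1/2$. In~\cite{large} they settled the cases $\ell = 3$ and $\ell \ge 9$, and used the K{\L}R theorem to obtain the $1$-statement for $K_8$ at $n^{-2/5}$. In~\cite[Theorems~1.2--1.4]{small} they proved that the thresholds for $K_4$, $K_5$, and $K_7$ are $n^{-5/4}$, $n^{-1}$, and $n^{-7/15}$, and that the $1$-statement for $K_6$ holds at $n^{-2/3}$. They also showed there that, for each fixed $\eps>0$, the property a.a.s.\ fails for $K_6$ when $p = n^{-2/3-\eps}$ and for $K_8$ when $p = n^{-2/5-\eps}$. The last two results rest on case analyses, and the one for $K_8$ is particularly long.

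\subsection{Our results}

We give a short proof of the following theorem, which contains Theorems~1.2--1.4 of~\cite{small}.

\begin{theorem}\label{thm:main}
Let $0 < d \le 1/2$. For $4 \le \ell \le 8$, the threshold for $\sG_{d,n} \cup \Gnp \rainbow K_\ell$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\ell$ & $4$ & $5$ & $6$ & $7$ & $8$ \\ \hline
threshold & $n^{-5/4}$ & $n^{-1}$ & $n^{-2/3}$ & $n^{-7/15}$ & $n^{-2/5}$ \\ \hline
\end{tabular}
\end{center}
The $1$-statements hold for every $0 < d \le 1$.
\end{theorem}

To our knowledge, the $0$-statements for $K_6$ and $K_8$ were not previously known in the full range $p = o(\hat p)$. The only outside results we use are Janson's inequality and textbook facts about treewidth. In particular, we need neither the regularity lemma, nor the K{\L}R theorem, nor the $K_4$ threshold of~\cite{KMPS}. There are three main simplifications.

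\begin{enumerate}
\item One proposition yields the $1$-statements for all $5 \le \ell \le 8$. A bounded number of colours occupy only $O(n)$ edges, and the subgraphs we need survive the deletion of that many edges.

\item For $K_6$ and $K_8$, we number the vertices and give the seed edge $ij$ the colour $i+j$. Two cliques on opposite sides of the seed then cannot form a rainbow clique if each has a pair of consecutive vertices. So it suffices to bound the \emph{number} of rainbow cliques in each dense piece of $\Gnp$, whereas the proof in~\cite{small} has to control how they intersect.

\item We build each such piece greedily, with all edges of a vertex added at once. Only three kinds of steps occur, and a single colouring rule handles them.
\end{enumerate}

Several ingredients are borrowed. From~\cite{small} we take the pair of stars used for $K_4$, the selection of common neighbours with pairwise different colours, and the use of two-coloured $4$-cycles in the seed, which our sum colouring extends. We also take from it the framework for $K_8$: the $K_4$-components and their tree-like arrangement, the parameter $\phi$, and the rule of copying a colour from a triangle, together with the reason that the first two copies succeed. Step-by-step growth arguments of this kind appear earlier in~\cite{NPSS,KMPS}, and the graph $\Khat$ below comes from~\cite{KMPS}. Our greedy rule is a variant of maximum cardinality search~\cite{TY}. The deletion argument behind Lemma~\ref{lem:random}(b) is that of R\"odl and Ruci\'nski~\cite{RR}.

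Section~\ref{sec:prelims} contains the tools shared by the different cliques. Sections~\ref{sec:K4}--\ref{sec:K8} treat $K_4, \dots, K_8$ in turn. Two routine probabilistic lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $R \sim \Gnp$ is the random perturbation, $n$ is large, and a \emph{colouring} is an edge-colouring. A colour is \emph{new} if it has not been used so far. For a graph $H$, set
\[
m(H) := \max_{J \subseteq H,\ v(J) \ge 1} \frac{e(J)}{v(J)}
\qquad\text{and}\qquad
m^*(H) := \max_{J \subseteq H,\ v(J) \ge 2} \frac{e(J)}{v(J)-1}.
\]

\subsection{Tools for the $1$-statements}

The first lemma is a standard consequence of Janson's inequality; see Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:random}
Fix a graph $H$ without isolated vertices and constants $b,c>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item Let $\FF$ be a prescribed family of $\Omega(n^{v(H)})$ copies of $H$ in $K_n$. If $p = \omega(n^{-1/m(H)})$, then a.a.s.\ $R$ contains a member of $\FF$.
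\item If $p = \omega(n^{-1/m^*(H)})$, then a.a.s.\ $R[U] - D$ contains a copy of $H$ for every set $U$ of at least $cn$ vertices and every set $D$ of at most $bn$ edges.
\end{enumerate}
\end{lemma}

\begin{observation}\label{obs:common}
For all $d>0$ and $h \in \mathbb N$ there is $c>0$ such that every $G \in \sG_{d,n}$ has $\Omega(n^h)$ sets of $h$ vertices with at least $cn$ common neighbours.
\end{observation}

\begin{proof}
Put $c := (d/2)^h/2$. The number of common neighbours, summed over all $h$-tuples of vertices, is $\sum_x \deg(x)^h \ge 2cn^{h+1}$ by convexity. Hence at least $cn^h$ tuples have at least $cn$ common neighbours. Only $O(n^{h-1})$ tuples repeat a vertex.
\end{proof}

\begin{proposition}\label{prop:join}
Let $r,s \ge 2$, and let $H$ and $F$ be fixed graphs without isolated vertices such that $H \rainbow K_r$ and $F \rainbow K_s$. Let $d>0$ and $G \in \sG_{d,n}$. If $p = \omega(n^{-1/m(H)})$ and $p = \omega(n^{-1/m^*(F)})$, then a.a.s.\ $G \cup R \rainbow K_{r+s}$.
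\end{proposition}

\begin{proof}
Let $H'$ consist of $\binom s2+1$ disjoint copies of $H$, and let $h := v(H')$. Note that $m(H') = m(H)$. By Observation~\ref{obs:common} and Lemma~\ref{lem:random}(a), a.a.s.\ $R$ has a copy of $H'$ whose vertex set $X$ has a common neighbourhood $N$ in $G$ with $|N| \ge cn$. We may also assume that $R$ satisfies Lemma~\ref{lem:random}(b) for $F$, with the constants $h^2$ and $c' := c/(2h^2+2)$.

Consider any proper colouring of $G \cup R$, and let $\Psi$ be the set of colours used inside $X$, so that $|\Psi| \le h^2$. Each colour appears on at most $h$ edges between $X$ and $N$. Discard the at most $h^3$ vertices of $N$ that send a colour of $\Psi$ to $X$. Say that two remaining vertices \emph{conflict} if they send a common colour to $X$. Each vertex conflicts with at most $h^2$ others, so we can greedily choose a conflict-free set $U \subseteq N$ with $|U| \ge c'n$. The edges between $X$ and $U$ have distinct colours, none of which is in $\Psi$.

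At most $h^2 n$ edges have a colour in $\Psi$. After they are deleted, $R[U]$ still contains a copy of $F$, and thus a rainbow copy $Q$ of $K_s$ avoiding $\Psi$. At most $\binom s2$ edges between $X$ and $U$ carry a colour of $Q$, so one of the copies of $H$ in $X$ meets none of these edges. A rainbow $K_r$ in that copy, together with $Q$, spans a rainbow $K_{r+s}$.
\end{proof}

Let $\Khat$ consist of a triangle and four further vertices, each adjacent to the three vertices of the triangle.

\begin{observation}\label{obs:Khat}
We have $\Khat \rainbow K_4$, $m(\Khat) = 15/7$, and $m^*(\Khat) = 5/2$.
\end{observation}

\begin{proof}
In a proper colouring, the colour of a side of the triangle can reappear only at the opposite vertex, and only once. Thus one of the four further vertices sees no colour of the triangle, and completes a rainbow $K_4$. Any $v$ vertices with $3 \le v \le 7$ span at most $3v-6$ edges, with equality for $v=7$. This gives the two densities.
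\end{proof}

\subsection{Tools for the $0$-statements}

In all $0$-statements, the seed is the balanced complete bipartite graph $G_0$, with parts $A$ and $B$. It belongs to $\sG_{d,n}$ because $d \le 1/2$. Its edges are called \emph{cross edges}. An ordering of the vertices \emph{catches} a set if two elements of the set are consecutive in it.

\begin{observation}\label{obs:sum}
Suppose that $R$ has a proper colouring with no rainbow $K_{r+1}$, and that some ordering of $V(R)$ catches the vertex set of every rainbow $K_r$. Then $G_0 \cup R$ has a proper colouring with no rainbow $K_{2r}$.
\end{observation}

\begin{proof}
Name the vertices $1, \dots, n$ according to the ordering. Keep the given colours inside $A$ and inside $B$. Using a separate palette, give each cross edge $ij$ the colour $i+j$. This colouring is proper. A rainbow $K_{2r}$ would have exactly $r$ vertices in each part, and would therefore contain vertices $i,i+1 \in A$ and $j,j+1 \in B$. But the edges $\{i,j+1\}$ and $\{i+1,j\}$ have the same colour.
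\end{proof}

\begin{lemma}\label{lem:few}
Let $k \ge 2$. Any $2k-2$ or fewer subsets of a finite set, each of size at least $k$, are caught by a common ordering. If $k \ge 3$, the same is true for $2k-1$ subsets.
\end{lemma}

\begin{proof}
It suffices to find a spanning union $P$ of disjoint paths with an edge inside each subset, since we can then list the paths one after another. Start with no edges and treat the subsets in turn, adding at most one edge for each.

Suppose that the current subset $Q$ contains no edge of $P$ and meets at most $2k-3$ edges of $P$. Then $\sum_{x \in Q} (2-\deg_P(x)) \ge 3$. The terms are non-negative, and their sum over any one path of $P$, even a single vertex, is $2$. So $Q$ contains ends of two different paths, and we join these ends. This deals with the first $2k-2$ subsets.

If $k \ge 3$ and the subsets are $Q_1, \dots, Q_{2k-1}$, choose the very first edge inside $Q_1 \cap Q_{2k-1}$ or inside $Q_1 \setminus Q_{2k-1}$; one of these has at least two elements. When its turn comes, $Q_{2k-1}$ either contains this edge or meets at most $2k-3$ edges, and we finish as before.
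\end{proof}

Call a graph \emph{thin} if its treewidth is at most $11$. Recall (see, e.g.,~\cite{Bod}) that adding a vertex raises the treewidth by at most one, and that gluing two graphs along a vertex or an edge gives a graph whose treewidth is the larger of the two. For $a>0$ and a non-empty graph $J$, put
\[
\sigma_a(J) := 2e(J) - a\,(v(J)-1).
\]
This quantity is additive when graphs are glued along a vertex. We say that $R$ is \emph{$a$-sparse} if
\begin{enumerate}[label=\bf(S\arabic*), leftmargin=*]
\item\label{S1} every thin $J \subseteq R$ has $\sigma_a(J) < a$, that is, $2e(J) < a\,v(J)$; and
\item\label{S2} any two edge-disjoint thin $J,J' \subseteq R$ with $\sigma_a(J), \sigma_a(J') \ge 0$ share at most one vertex.
\end{enumerate}
There are only exponentially many thin graphs of a given order, so a first moment calculation gives the following; see Appendix~\ref{sec:appendix}.

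\begin{lemma}\label{lem:sparse}
If $a>0$ is fixed and $p = o(n^{-2/a})$, then a.a.s.\ $R$ is $a$-sparse.
\end{lemma}

The next lemma produces the orderings for both $K_6$ and $K_8$.

\begin{lemma}\label{lem:order}
Let $r \in \{3,4\}$, let $a := 2r-3$, and let $R$ be $a$-sparse. Let $\HH$ be a family of pairwise edge-disjoint thin subgraphs of $R$, each with $\sigma_a \ge 0$. Suppose that in each $H \in \HH$ at most $\sigma_a(H)+2r-5$ sets of $r$ vertices are marked. Then some ordering of $V(R)$ catches all the marked sets.
\end{lemma}

\begin{proof}
Vertex-disjoint subfamilies can be ordered separately. We may therefore assume that $\HH = \{H_1, \dots, H_k\}$, where $H_1$ maximises $\sigma_a$ and each $H_i$ with $i \ge 2$ meets $U_{i-1} := H_1 \cup \dots \cup H_{i-1}$.

We claim that each $U_i$ is thin and that $\sigma_a(U_i) = \sum_{j \le i} \sigma_a(H_j)$. If this holds for $U_{i-1}$, then by~\ref{S2} the graphs $U_{i-1}$ and $H_i$ share exactly one vertex $u_i$, and so it holds for $U_i$. Now~\ref{S1} gives $\sum_j \sigma_a(H_j) \le a-1 = 2r-4$. Hence $\sigma_a(H_1) \le 2r-4$, and $\sigma_a(H_i) \le r-2$ for $i \ge 2$.

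Thus $H_1$ has at most $4r-9 \le 2r-1$ marked sets, and Lemma~\ref{lem:few} gives an ordering of $V(H_1)$ that catches them. For $i \ge 2$, remove $u_i$ from the marked sets of $H_i$. This leaves at most two sets of size at least $2$ if $r=3$, and at most five sets of size at least $3$ if $r=4$. Again by Lemma~\ref{lem:few}, an ordering of $V(H_i) \setminus \{u_i\}$ catches them. Concatenate the orderings of these $k$ disjoint sets, and append the remaining vertices.
\end{proof}

Finally, call two copies of $K_r$ in $R$ adjacent if they share an edge. A \emph{$K_r$-component} of $R$ is the union of the copies in one connected class of this relation. The $K_r$-components are pairwise edge-disjoint, and every copy of $K_r$ or $K_{r+1}$ in $R$ lies in one of them.

\begin{observation}\label{obs:grow}
If $H$ is a $K_r$-component and $S \subsetneq V(H)$ spans an edge of $H$, then some copy of $K_r$ in $H$ has at least two vertices in $S$ and at least one outside $S$.
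\end{observation}

\begin{proof}
Walk along adjacent copies, from one containing that edge to one having a vertex outside $S$. Take the first copy that is not contained in $S$.
\end{proof}

\section{Rainbow copies of $K_4$}\label{sec:K4}

\subsection{$1$-statement}

Let $G \in \sG_{d,n}$ and $p = \omega(n^{-5/4})$. The disjoint union of $K_{1,4}$ and $K_{1,3}$ has $m = 4/5$. By Observation~\ref{obs:common} with $h=5$, it has $\Omega(n^9)$ copies in $K_n$ whose two stars are completely joined in $G$. By Lemma~\ref{lem:random}(a), a.a.s.\ $R$ contains one of them.

Fix a proper colouring of $G \cup R$. Some edge $zw$ of the larger star has a colour that is absent from the smaller star, whose edges we denote by $yx_1, yx_2, yx_3$. The clique on $\{y,x_i,z,w\}$ is rainbow unless $x_iz$ has the colour of $yw$, or $x_iw$ has the colour of $yz$. Each of these happens for at most one $i$, so one of the three cliques is rainbow.

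\subsection{$0$-statement}

Let $p = o(n^{-5/4})$. By Markov's inequality, a.a.s.\ $R$ contains no $5$-vertex tree, no triangle, and no $4$-cycle. Then $R[A] \cup R[B]$ is a forest whose trees have at most three edges each. Let $\psi$ colour the edges of each tree with distinct elements of $\mathbb Z_3$. Give the vertices signs so that neighbours in the forest have opposite signs. Call a cross edge \emph{even} if its ends have the same sign, and \emph{odd} otherwise.

Every $K_4$ in $G_0 \cup R$ consists of an edge $e$ of $R[A]$, an edge $f$ of $R[B]$, two disjoint even cross edges, and two disjoint odd cross edges. \emph{Link} the two even edges if $\psi(f)-\psi(e) = 1$, and the two odd edges if $\psi(f)-\psi(e) = -1$. The links form a graph on the set of cross edges; give each of its components a new colour. No $K_4$ is rainbow, since either $\psi(e) = \psi(f)$ or it contains two linked edges.

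To see that the colouring is proper, take a path of links $x_0y_0, \dots, x_ky_k$, with $k \ge 1$, $x_i \in A$, and $y_i \in B$. The edges $e_i := x_{i-1}x_i$ lie in one tree, and the edges $f_i := y_{i-1}y_i$ lie in another. All the $x_iy_i$ have the same parity, so $\psi(f_i)-\psi(e_i)$ is constant. Consequently either of $e_i$ and $f_i$ determines the other, and thus determines the link. The links of a path are distinct, so $x_0 \dots x_k$ and $y_0 \dots y_k$ are walks in a forest that repeat no edge. Hence $x_0 \ne x_k$ and $y_0 \ne y_k$, as required.

\section{Rainbow copies of $K_5$}\label{sec:K5}

A properly coloured edge or triangle is always rainbow, and $m(K_3) = m^*(K_2) = 1$. The $1$-statement is therefore Proposition~\ref{prop:join} with $H = K_3$ and $F = K_2$. If $p = o(n^{-1})$, then $R$ is a.a.s.\ triangle-free, so $G_0 \cup R$ contains no $K_5$ at all. This is the $0$-statement.

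\section{Rainbow copies of $K_6$}\label{sec:K6}

\subsection{$1$-statement}

Apply Proposition~\ref{prop:join} with $H = F = K_3$, noting that $m(K_3) = 1$ and $m^*(K_3) = 3/2$.

\subsection{$0$-statement}

Let $p = o(n^{-2/3})$. By Lemma~\ref{lem:sparse}, we may assume that $R$ is $3$-sparse. In particular, $R$ is $K_4$-free, as $\sigma_3(K_4) = 3$.

Let $H$ be a $K_3$-component. Start with the vertex set $S$ of a triangle in $H$, so that $\sigma_3(H[S]) = 0$. While $S \ne V(H)$, Observation~\ref{obs:grow} provides a vertex outside $S$ with $j \ge 2$ neighbours in $S$. Adding it to $S$ raises $\sigma_3(H[S])$ by $2j-3 \ge 1$. Graphs on at most six vertices are thin, so by~\ref{S1} there are at most two such steps, and each has $j=2$. Each step thus adds exactly $1$ to $\sigma_3$ and creates at most one triangle.

It follows that $H$ is thin, that $\sigma_3(H) \ge 0$, and that $H$ has at most $\sigma_3(H)+1$ triangles. By Lemma~\ref{lem:order} with $r=3$, some ordering catches every triangle of $R$. Observation~\ref{obs:sum}, applied to any proper colouring of $R$, completes the proof.

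\section{Rainbow copies of $K_7$}\label{sec:K7}

\subsection{$1$-statement}

Apply Proposition~\ref{prop:join} with $H = \Khat$ and $F = K_3$. By Observation~\ref{obs:Khat}, its hypotheses hold whenever $p = \omega(n^{-7/15})$.

\subsection{$0$-statement}

The $0$-statements for $K_7$ and $K_8$ both follow from the next lemma, which is proved in Section~\ref{sec:component}.

\begin{lemma}\label{lem:component}
Every $K_4$-component $H$ of a $5$-sparse graph is thin, and has a proper colouring with no rainbow $K_5$ and with
\begin{enumerate}[label=\rm(\roman*)]
\item no rainbow $K_4$, if $\sigma_5(H) < 0$;
\item at most $\sigma_5(H)+3$ rainbow copies of $K_4$, if $\sigma_5(H) \ge 0$.
\end{enumerate}
\end{lemma}

Let $p = o(n^{-7/15})$. By Lemma~\ref{lem:sparse}, we may assume that $R$ is both $5$-sparse and $(30/7)$-sparse. Let $H$ be a $K_4$-component with $\sigma_5(H) \ge 0$. Since $H$ is thin,
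\[
\tfrac52\,(v(H)-1) \le e(H) < \tfrac{15}{7}\,v(H).
\]
This forces $v(H)<7$, and for $v(H) = 6$ there is no integer solution. The left inequality now shows that $H \cong K_5$. Identify $V(H)$ with $\mathbb Z_5$ and give $ij$ the colour $i+j$. This is proper, and the $K_4$ omitting $u$ has two edges of colour $2u$.

By Lemma~\ref{lem:component}(i), the other $K_4$-components can also be properly coloured with no rainbow $K_4$. Use disjoint palettes for different components, and give every remaining edge of $G_0 \cup R$ its own new colour. Any $K_7$ has four vertices in $A$ or four in $B$. These span a $K_4$ of $R$, so the $K_7$ is not rainbow.

\section{Rainbow copies of $K_8$}\label{sec:K8}

\subsection{$1$-statement}

Apply Proposition~\ref{prop:join} with $H = F = \Khat$. By Observation~\ref{obs:Khat}, its hypotheses hold whenever $p = \omega(n^{-2/5})$.

\subsection{$0$-statement}

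Let $p = o(n^{-2/5})$. By Lemma~\ref{lem:sparse}, we may assume that $R$ is $5$-sparse. Colour its $K_4$-components as in Lemma~\ref{lem:component}, with disjoint palettes, and give every other edge of $R$ its own new colour. The result is proper and has no rainbow $K_5$. Apply Lemma~\ref{lem:order} with $r=4$ to the $K_4$-components with $\sigma_5 \ge 0$, marking their rainbow copies of $K_4$. We obtain an ordering that catches every rainbow $K_4$ in $R$, and Observation~\ref{obs:sum} completes the proof.

\subsection{Proof of Lemma~\ref{lem:component}}\label{sec:component}

Write $\sigma := \sigma_5$. We grow a set $S \subseteq V(H)$, starting from the two ends of an edge, so that initially $\sigma(H[S]) = -3$. All adjacencies below are in $H$. While $S \ne V(H)$, let $j$ be the largest number of neighbours in $S$ of a vertex outside $S$, and make one of the following steps.
\begin{description}
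\item[Vertex-steps.] If $j \ge 3$, add a vertex $x$ having $j$ neighbours in $S$. This \emph{$j$-step} raises $\sigma(H[S])$ by $2j-5$, which we call its \emph{cost}.
\item[Standard steps.] If $j \le 2$, then Observation~\ref{obs:grow} gives a copy of $K_4$ with vertices $z,w \in S$ and $x,y \notin S$. Add $x$ and $y$. They have no other neighbours in $S$, so this glues a $K_4$ to $H[S]$ along $zw$, and $\sigma(H[S])$ does not change.
\end{description}
Let $\phi := \sigma(H)+3$; this is the total cost of the vertex-steps.

\begin{claim}\label{cl:steps}
The graph $H$ is thin, $\phi \le 7$, and every vertex-step is a $3$-step or a $4$-step.
\end{claim}

\begin{proof}
After $k$ vertex-steps, $H[S]$ has treewidth at most $3+k$, and $\sigma(H[S]) \ge k-3$. Reaching $k=8$ would contradict~\ref{S1}. So $H$ is thin, and~\ref{S1} gives $\sigma(H) \le 4$, that is, $\phi \le 7$.

At the start we have $j \le 2$, and directly after a standard step we have $j \le 4$. A vertex-step raises $j$ by at most one. A step with $j \ge 5$ would therefore directly follow a step with $j \ge 4$. Together these would cost at least $5+3 > 7$.
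\end{proof}

Thus each vertex-step costs $1$ or $3$. If $\phi \le 2$, call all vertex-steps \emph{special}; otherwise, call only the $4$-steps special. In both cases there are at most two special steps. We colour the edges as they appear. Each edge gets its own new colour, with two exceptions.
\begin{enumerate}[label=\bf(C\arabic*), leftmargin=*]
\item\label{C1} In a standard step, $xz$ and $yw$ get the same new colour.
\item\label{C2} In a special step, if the neighbours of $x$ in $S$ span a triangle, pick one such triangle $T$. Choose a vertex $u$ of $T$ that is not yet incident with the colour of the side of $T$ opposite to $u$, and \emph{copy} this colour to $xu$.
\end{enumerate}
These rules keep the colouring proper, provided that $u$ exists.

\begin{claim}\label{cl:copy}
The vertex $u$ in~\ref{C2} always exists.
\end{claim}

\begin{proof}
Otherwise, each of the three colours of $T$ also appears at the opposite vertex of $T$. At most one colour has been copied so far, so two of these three colours were repeated only by~\ref{C1}. They come from two different standard steps. For each of them, its two edges cover $V(T)$, so $T$ lies in the $K_4$ of both steps. This is impossible, as the $K_4$ of the later step has only two vertices that were present before that step.
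\end{proof}

It remains to count rainbow cliques according to the step that creates them. A standard step creates a single $K_4$, which is not rainbow by~\ref{C1}. A $3$-step creates at most one copy of $K_4$, and a $4$-step at most four. If a special step creates any copy, then the one on $V(T) \cup \{x\}$ is not rainbow, by~\ref{C2}.

If $\sigma(H)<0$, then $\phi \le 2$ and all vertex-steps are special $3$-steps, so there is no rainbow $K_4$. Otherwise, each $3$-step creates at most one rainbow $K_4$, and each $4$-step, being special, creates at most three. The total is at most $\phi = \sigma(H)+3$.

Finally, a $K_5$ can only be created by a $4$-step, and then it consists of $x$ and its four neighbours in $S$. That step is special, so this $K_5$ contains the non-rainbow clique on $V(T) \cup \{x\}$. This proves Lemma~\ref{lem:component}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

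\bibitem{large} E.~Aigner-Horev, O.~Danon, D.~Hefetz, and S.~Letzter, \emph{Large rainbow cliques in randomly perturbed dense graphs}, SIAM J. Discrete Math. \textbf{36} (2022); arXiv:1912.13512.

\bibitem{small} E.~Aigner-Horev, O.~Danon, D.~Hefetz, and S.~Letzter, \emph{Small rainbow cliques in randomly perturbed dense graphs}, European J. Combin. \textbf{101} (2022); arXiv:2006.00588.

\bibitem{BHHLM} N.~Behague, R.~Hancock, J.~Hyde, S.~Letzter, and N.~Morrison, \emph{Thresholds for constrained Ramsey and anti-Ramsey problems}, arXiv:2401.06881.

\bibitem{Bod} H.~L. Bodlaender, \emph{A partial $k$-arboretum of graphs with bounded treewidth}, Theoret. Comput. Sci. \textbf{209} (1998), 1--45.

\bibitem{BFM} T.~Bohman, A.~Frieze, and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

\bibitem{DT} S.~Das and A.~Treglown, \emph{Ramsey properties of randomly perturbed graphs: cliques and cycles}, Combin. Probab. Comput. \textbf{29} (2020), 830--867.

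\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

\bibitem{KKM} Y.~Kohayakawa, P.~B. Konstadinidis, and G.~O. Mota, \emph{On an anti-Ramsey threshold for random graphs}, European J. Combin. \textbf{40} (2014), 26--41.

\bibitem{KMPS} Y.~Kohayakawa, G.~O. Mota, O.~Parczyk, and J.~Schnitzer, \emph{The anti-Ramsey threshold of complete graphs}, Discrete Math. \textbf{346} (2023), 113343.

\bibitem{KST} M.~Krivelevich, B.~Sudakov, and P.~Tetali, \emph{On smoothed analysis in dense graphs and formulas}, Random Structures Algorithms \textbf{29} (2006), 180--193.

\bibitem{Kup} E.~Kuperwasser, \emph{On the anti-Ramsey threshold}, arXiv:2501.03439.

\bibitem{NPSS} R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, and A.~Steger, \emph{An algorithmic framework for obtaining lower bounds for random Ramsey problems}, J. Combin. Theory Ser. B \textbf{124} (2017), 1--38.

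\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{RT} V.~R\"odl and Zs.~Tuza, \emph{Rainbow subgraphs in properly edge-colored graphs}, Random Structures Algorithms \textbf{3} (1992), 175--182.

\bibitem{TY} R.~E. Tarjan and M.~Yannakakis, \emph{Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs}, SIAM J. Comput. \textbf{13} (1984), 566--579.

\end{thebibliography}

\appendix

\section{Subgraphs of $\Gnp$}\label{sec:appendix}

We use Janson's inequality in the following form~\cite[Theorem~2.18]{JLR}. Let $\FF$ be a family of subgraphs of $K_n$, each with at least one edge. Put $\mu := \sum_{L \in \FF} p^{e(L)}$ and $\bar\Delta := \sum p^{e(L \cup L')}$, where the second sum is over all ordered pairs $L,L' \in \FF$ that share an edge, including $L = L'$. Then $R$ contains no member of $\FF$ with probability at most $\exp(-\mu^2/\bar\Delta)$.

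\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let $\Phi$ be the minimum of $n^{v(J)}p^{e(J)}$ over all $J \subseteq H$ with $e(J) \ge 1$. Suppose that $\FF$ consists of $\Omega(n^{v(H)})$ copies of $H$. Then $\mu = \Omega(n^{v(H)}p^{e(H)})$, and grouping pairs by their intersection gives $\bar\Delta = O(n^{2v(H)}p^{2e(H)}/\Phi)$. So $R$ misses $\FF$ with probability $e^{-\Omega(\Phi)}$. In~(a), we have $n^{v(J)}p^{e(J)} \ge (np^{m(H)})^{v(J)} \to \infty$, and we are done.

In~(b), we have $n^{v(J)}p^{e(J)} \ge n\,(np^{m^*(H)})^{v(J)-1} = \omega(n)$. Let $R' \sim \mathbb G(n,p/2)$ be obtained by keeping each edge of $R$ independently with probability $1/2$. Let $\mathcal E$ be the event that some set of at least $cn$ vertices spans no copy of $H$ in $R'$. The estimate above, applied with $p/2$, gives $\Pro[\mathcal E] \le 2^n e^{-\omega(n)}$. If $R$ violates~(b) for some $U$ and $D$, then with conditional probability at least $2^{-bn}$ no edge of $D$ is kept, and so $\mathcal E$ occurs. Hence (b) fails with probability at most $2^{bn}\Pro[\mathcal E] = o(1)$.
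\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
First, there is a constant $C$ such that there are at most $C^v$ thin graphs on $v$ vertices, up to isomorphism. Indeed, for $v \ge 12$ such a graph is a spanning subgraph of an $11$-tree (see~\cite{Bod}). The latter is a union of $v-11$ cliques of size $12$ arranged in a rooted tree, where each non-root clique arises from its parent by replacing one vertex with a new one. There are at most $4^v$ choices for the rooted tree, $12^v$ for the replaced vertices, and $2^{11v}$ for the spanning subgraph.

Put $q := np^{a/2} = o(1)$. The expected number of subgraphs violating~\ref{S1} is at most $\sum_{v \ge 1} C^v n^v p^{av/2} = \sum_{v \ge 1} (Cq)^v = o(1)$.

Next, consider pairs $J,J'$ violating~\ref{S2}, of orders $v,v' \ge 2$. There are at most $C^{v+v'}$ choices for their isomorphism types and $n^v$ ways to place $J$. Since two vertices of $J'$ must lie in $J$, there are at most $(vv')^2 n^{v'-2}$ ways to place $J'$. The two graphs are edge-disjoint and have $\sigma_a \ge 0$, so together they have at least $a(v+v'-2)/2$ edges. The expected number of such pairs is therefore at most
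\[
\sum_{v,v' \ge 2} (vv')^2\, C^{v+v'} q^{v+v'-2} = \Big(\sum_{v \ge 2} v^2 C^v q^{v-1}\Big)^2 = o(1).
\]
Markov's inequality completes the proof.
\end{proof}

\end{document}
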